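\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\cN}{\mathcal N}
\newcommand{\fS}{\mathfrak S_n}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Normalized webs and roots of unity]
{Stated $SL_n$-skein algebras, normalized webs, and roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stated skein algebra, writhe, roots of unity, spin structure, splitting map}

\begin{abstract}
Z. Wang proved that the stated $SL_n$-skein algebras $S_n(\Sigma,v)$ and
$S_n(\Sigma,\epsilon v)$ are linearly isomorphic when $\epsilon^{2m}=1$ and $m\mid n$,
by a map that is multiplicative on a natural subalgebra. That proof has six cases.
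We give a short proof with no cases, valid over any commutative ring: once each web
diagram is multiplied by a suitable power of $v$, the defining relations involve
only $v^{2n}$.

The same observation shortens the proofs of Wang's two sign-change isomorphisms for
3-manifolds. It also shows that replacing $v$ by $\epsilon v$ does not affect the
injectivity of the splitting map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $n$ is a positive integer, $R$ is a commutative ring, $v\in R$ is a unit,
and $q=v^{2n}$. All surfaces and 3-manifolds are oriented.

L\^e and Sikora \cite{LS} attached an $R$-module $S_n(M,\cN,v)$, the stated
$SL_n$-skein module, to every {\bf marked 3-manifold}, that is, to a 3-manifold $M$
with a family $\cN$ of oriented open intervals in $\partial M$ having disjoint closures.
A {\bf pb surface} $\Sigma$ is the complement, in a compact surface, of a finite set
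that meets each boundary circle. The module of its thickening is an algebra, written
$S_n(\Sigma,v)$.

Our purpose is to give a simple proof of the following theorem of Wang
\cite[Theorems 1.1 and 3.6, Corollary 3.7]{W}. For a negatively ordered stated
$n$-web diagram $\alpha$ with writhe $w(\alpha)$ and with $e(\alpha)$ endpoints, define
the {\bf degree}
\begin{equation}\label{degree}
d(\alpha)=2w(\alpha)-\frac{n-1}{2}\,e(\alpha).
\end{equation}
Diagrams and the subalgebras $S_n(\Sigma,v)_m$ are described in Section \ref{prelim}.

\begin{theorem}\label{main}
Suppose that $m\mid n$ and that $\epsilon\in R$ satisfies $\epsilon^{2m}=1$. For every
pb surface $\Sigma$, the formula $\varphi_\epsilon(\alpha)=\epsilon^{d(\alpha)}\alpha$
defines an $R$-linear isomorphism
\[
\varphi_\epsilon:S_n(\Sigma,v)\rightarrow S_n(\Sigma,\epsilon v).
\]
Its restriction to $S_n(\Sigma,v)_m$ is an algebra isomorphism onto
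$S_n(\Sigma,\epsilon v)_m$.
\end{theorem}

The proof in \cite{W} first treats surfaces without boundary. It then uses
$\epsilon^m=\pm1$, which requires $R$ to be a domain, and separates six cases by this
sign and by the parities of $m$, $n/m$ and $(m+n/m)/2$. In each case a formula for the
map is given, the structure constants at $v$ and $\epsilon v$ are compared, and the
boundary relations have to be checked.

We do not compare the two sets of constants at all. We work at one parameter $v$ and
observe that the relations among the normalized diagrams $v^{d(\alpha)}\alpha$ have
coefficients in $\Z[q^{\pm1}]$ (Lemma \ref{key}). Since $v$ and $\epsilon v$ have the
same $q$, the theorem follows. The resulting map is Wang's map in all six cases
(Remark \ref{compare}).

Normalizing by the writhe is a classical device of Kauffman \cite{K}. Rescalings of
links have been used to change the parameter of Kauffman bracket skein modules by
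Barrett \cite{B}, Sikora \cite{S}, March\'e \cite{M} and Detcherry \cite{D}. The idea of
rescaling stated webs by their writhe modulo $n$ and by counts of endpoints is Wang's.
What we add is the single degree \eqref{degree} and Lemma \ref{key}.

The lemma is local, so it also applies in 3-manifolds. The next two results are
\cite[Theorems 1.2 and 1.3]{W}; the first is due to Barrett \cite{B} for $n=2$. When
$\cN=\emptyset$ the relations involve only $z=v^2$. They then make sense for any unit
$z$, and we write $S_n(M|z)$ for the module.

\begin{theorem}\label{spin}
A spin structure on $M$ determines an $R$-linear isomorphism
$S_n(M|z)\rightarrow S_n(M|-z)$. It is multiplicative if $M$ is a thickened surface.
\end{theorem}

\begin{theorem}\label{sign}
For every marked 3-manifold, $\alpha\mapsto(-1)^{(n-1)e(\alpha)/2}\alpha$ is an
$R$-linear isomorphism $S_n(M,\cN,v)\rightarrow S_n(M,\cN,-v)$. It is multiplicative
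for thickened pb surfaces.
\end{theorem}

Theorem \ref{main} was motivated by the conjecture \cite[Conjecture 7.12]{LS} that the
splitting map $\Theta_c$ along an ideal arc $c$ is injective. This is known for $n=2$
\cite{L}, for $n=3$ \cite{H}, for connected surfaces with non-empty boundary \cite{LS},
and for $v=1$ over $\mathbb C$ \cite{W0}. We recover Wang's application as follows.

\begin{theorem}\label{split}
If $\epsilon^{2n}=1$, the kernels of $\Theta_c$ on $S_n(\Sigma,v)$ and on
$S_n(\Sigma,\epsilon v)$ are isomorphic. If moreover $\mathbb Q\subset R$, then
$\Theta_c$ is injective on $S_n(\Sigma,\epsilon)$.
\end{theorem}

The second assertion uses the case $v=1$ from \cite{W0}, as does the proof in \cite{W}.
It is stated in \cite[Theorem 1.5]{W} for every domain, but some hypothesis on $R$ is
needed: Proposition \ref{example} gives a counterexample over $\mathbb F_2$. The results
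of \cite{W} on TQFT and on adding a marking are independent of Theorem \ref{main}, and
we do not treat them.

\section{Preliminaries}\label{prelim}

This section fixes notation. The definitions are those of \cite{LS,W}.

\subsection{Webs and skein relations}

An {\bf $n$-web} in $(M,\cN)$ is an embedded directed ribbon graph, possibly with circle
components, whose interior vertices are $n$-valent sinks or sources. Its endpoints lie
on $\cN$, where the framing is the direction of $\cN$. It is {\bf stated} if each
endpoint carries a label in $\{1,\dots,n\}$. If $\alpha$ has $p(\alpha)$ sinks and
sources in total, then $e(\alpha)+np(\alpha)$ is twice the number of edges. So
$(n-1)e(\alpha)$ is even, and the degree \eqref{degree} is an integer.

The relations involve the following local pictures, framed towards the reader.
\begin{itemize}
\item $X_+$, $X_-$, $X_0$: a positive crossing, a negative crossing, and their oriented
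smoothing.
\item $K$, $I$, $O$, $\emptyset$: a strand with a positive kink, a straight strand, a
trivial loop, and the empty picture.
\item $Y$: a sink next to a source. For $\sigma\in\fS$ of length $\ell(\sigma)$, the
positive braid representing $\sigma$ with $\ell(\sigma)$ crossings is $\sigma_+$.
\end{itemize}
In the remaining pictures a marking runs down the right side, and states are listed
from the top of the page to the bottom. Put $\bar i=n+1-i$.
\begin{itemize}
\item $V$: a sink or a source, not touching the marking.
\item $P_{i_1\dots i_k}$: $k$ parallel, equally oriented strands ending on the marking.
We abbreviate $P_{\sigma(n)\dots\sigma(1)}$ to $P_\sigma$.
\item $C_{ij}$: a crossingless arc with both ends on the marking.
\item $U$: a strand that turns back before it reaches the marking. In $U_i$ its two
halves continue in parallel to the marking, with states $i,\bar i$.
\item $X_{ij}$: two equally oriented strands that cross positively and end on the
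marking.
\end{itemize}
Fractional powers of $q$ are read through $q^{1/2n}=v$. Set $N=\binom n2$,
$[n]=q^{n-1}+q^{n-3}+\dots+q^{1-n}$, and
\[
t=(-1)^{n-1}q^{\frac{n^2-1}{n}},\qquad
a=q^{\frac{n+1-2n^2}{4}},\qquad
c_i=(-q)^{n-i}q^{\frac{n-1}{2n}}.
\]
Then $S_n(M,\cN,v)$ is generated by the isotopy classes of stated $n$-webs, subject to
the following relations among webs that agree outside a small cube:
\begin{align}
q^{\frac1n}X_+-q^{-\frac1n}X_-&=(q-q^{-1})X_0,\tag{R1}\label{R1}\\
K&=t\,I,\tag{R2}\label{R2}\\
O&=(-1)^{n-1}[n]\,\emptyset,\tag{R3}\label{R3}\\
Y&=(-q)^N\sum_{\sigma\in\fS}(-q^{\frac{1-n}{n}})^{\ell(\sigma)}\sigma_+,
 \tag{R4}\label{R4}\\
V&=a\sum_{\sigma\in\fS}(-q)^{\ell(\sigma)}P_\sigma,\tag{R5}\label{R5}\\
C_{ij}&=\delta_{\bar j,i}\,c_i\,\emptyset,\tag{R6}\label{R6}\\
U&=\sum_{i=1}^n c_{\bar i}^{-1}\,U_i,\tag{R7}\label{R7}\\
X_{ij}&=q^{-\frac1n}\big(\delta_{j<i}(q-q^{-1})P_{ij}+q^{\delta_{i,j}}P_{ji}\big).
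 \tag{R8}\label{R8}
\end{align}
Here $\delta_{j<i}$ is $1$ if $j<i$ and $0$ otherwise.

\subsection{Diagrams on pb surfaces}\label{diagrams}

The thickening of $\Sigma$ is $\Sigma\times[-1,1]$, with one upward marking over each
component of $\partial\Sigma$. The product $\alpha\beta$ places $\alpha$ above $\beta$.
By a {\bf diagram} we always mean a {\bf negatively ordered} one: the heights of the
endpoints increase against the boundary orientation of $\Sigma$. The local pictures
above follow this convention.

We use the standard diagrammatic description of $S_n(\Sigma,v)$ from \cite{LS}, which
is also the starting point of \cite{W}.
\begin{itemize}
\item[(D1)] Every web has a diagram. Diagrams of isotopic webs differ by isotopies of
$\Sigma$ and by the Reidemeister moves for ribbon graphs: cancelling two opposite
kinks, the second and third moves, and sliding a strand over or under a vertex.
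\item[(D2)] The terms of any relation have diagrams that show the local pictures in a
small disk or half-disk and coincide elsewhere. (Shrink the cube, turn it face up, and
move the other strands out of the column above and below it.)
\end{itemize}

The {\bf writhe} $w(\alpha)$ is the sum of the signs of the crossings of $\alpha$. Among
the moves in (D1), only a slide past a vertex changes it. The change is $\pm n$, because
the $n$ edges at the vertex all point in or all point out. Hence
\begin{equation}\label{inv}
w(\alpha)\bmod n\quad\text{and}\quad d(\alpha)\bmod 2n
\quad\text{are isotopy invariants.}
\end{equation}

Let $w(\alpha,\beta)=w(\alpha\beta)-w(\alpha)-w(\beta)\in\Z/n$. This is the signed count
of crossings between $\alpha$ and $\beta$ in a diagram of $\alpha\beta$, so it is
additive under products in each variable. For $m\mid n$, the diagrams $\alpha$ with
$w(\alpha,\beta)\equiv w(\beta,\alpha)\equiv0\pmod m$ for all $\beta$ therefore span a
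subalgebra, denoted $S_n(\Sigma,v)_m$.

\section{Normalized webs and roots of unity}

In this section we prove Theorem \ref{main}.

\subsection{On the defining relations}

Define the degree of a local picture $T$ by \eqref{degree}, counting only the endpoints
on the marking, and put $\wh T=v^{d(T)}T$.

\begin{lemma}\label{key}
Up to an overall power of $v$, each of the relations \eqref{R1}--\eqref{R8} has the form
\[
\sum_k f_k(q)\,v^{d(T_k)}\,T_k=0,
\]
where the $f_k$ are integer Laurent polynomials that do not depend on $v$.
\end{lemma}

\begin{proof}
The pictures $X_0,I,O,\emptyset,Y,V,U$ have degree $0$, and
\begin{gather*}
d(X_\pm)=\pm2,\qquad d(K)=2,\qquad d(\sigma_+)=2\ell(\sigma),\qquad d(P_\sigma)=-N,\\
d(C_{ij})=d(U_i)=d(P_{ij})=d(X_{ij})-2=1-n.
\end{gather*}
Since $n+1-2n^2=-(n-1)(2n+1)$, the constants are
\[
q^{\frac1n}=v^2,\qquad t=(-1)^{n-1}q^n\,v^{-2},\qquad
a=q^{-N}v^{-N},\qquad c_i=(-q)^{n-i}\,v^{n-1}.
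\]
So \eqref{R1}--\eqref{R4} become the left column below, and \eqref{R5}--\eqref{R8} the
right column:
\begin{align*}
\wh X_+&=\wh X_-+(q-q^{-1})\wh X_0,
 &\wh V&=q^{-N}\textstyle\sum_\sigma(-q)^{\ell(\sigma)}\wh P_\sigma,\\
\wh K&=(-1)^{n-1}q^n\,\wh I,
 &\wh C_{ij}&=\delta_{\bar j,i}(-q)^{n-i}\,\wh\emptyset,\\
\wh O&=(-1)^{n-1}[n]\,\wh\emptyset,
 &\wh U&=\textstyle\sum_i(-q)^{1-i}\,\wh U_i,\\
\wh Y&=(-q)^N\textstyle\sum_\sigma(-q)^{-\ell(\sigma)}\wh\sigma_+,
 &\wh X_{ij}&=\delta_{j<i}(q-q^{-1})\wh P_{ij}+q^{\delta_{i,j}}\wh P_{ji}.
\end{align*}
Only integer powers of $q$ remain.
\end{proof}

\subsection{On the isomorphism $\varphi_\epsilon$}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F$ be the free $R$-module on the isotopy classes of stated $n$-webs over $\Sigma$.
We have $\epsilon^{2n}=1$, so by \eqref{inv} the formula
$\varphi_\epsilon(\alpha)=\epsilon^{d(\alpha)}\alpha$ defines an automorphism of $F$.

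Draw the terms of a relation as diagrams $\alpha_k$ as in (D2), with local pictures
$T_k$. Then $d(\alpha_k)-d(T_k)$ does not depend on $k$. By Lemma \ref{key}, for every
unit $u\in R$ the kernel of $F\rightarrow S_n(\Sigma,u)$ is spanned by the elements
\[
r(u)=\sum_k f_k(u^{2n})\,u^{d(\alpha_k)}\alpha_k,
\]
one for each relation. As $(\epsilon v)^{2n}=v^{2n}$, we have
\[
\varphi_\epsilon\big(r(v)\big)=r(\epsilon v).
\]
Thus $\varphi_\epsilon$ carries the kernel at $v$ onto the kernel at $\epsilon v$, and
induces an isomorphism $S_n(\Sigma,v)\rightarrow S_n(\Sigma,\epsilon v)$.

It multiplies each diagram by a unit, so it maps $S_n(\Sigma,v)_m$ onto
$S_n(\Sigma,\epsilon v)_m$. Since $e$ is additive under products,
\[
\varphi_\epsilon(\alpha\beta)
=\epsilon^{2w(\alpha,\beta)}\varphi_\epsilon(\alpha)\varphi_\epsilon(\beta),
\]
and the factor is $1$ when $m\mid w(\alpha,\beta)$.
\end{proof}

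\begin{rem}\label{compare}
To recover the formulas of \cite[Theorem 3.6]{W}, let $R$ be a domain and put
$\eta=\epsilon^{1-n}$. Then $\eta=\pm\epsilon$ according as $\epsilon^n=\pm1$. For even
$n$ we get $\epsilon^d=\eta^{2w+e/2}$, which gives the first, second and fifth formulas.
For odd $n$, let $e_+$ count the endpoints directed towards the boundary. Then
$e=2e_++n(\#\text{sinks}-\#\text{sources})$, so
$\epsilon^d=(\epsilon^N)^p\,\eta^{2w+e_+}$. Here $\epsilon^N=1$ if $\epsilon^m=1$, and
$\epsilon^N=(-1)^{(n-1)/2}=-(-1)^{(m+n/m)/2}$ if $\epsilon^m=-1$. This gives the other
three.
\end{rem}

\section{Spin structures and changes of sign}

A web in a general 3-manifold has no writhe. The change $v\mapsto-v$ does not need one,
and the change $z\mapsto-z$ needs at most its parity, which a spin structure supplies.

\begin{proof}[Proof of Theorem \ref{sign}]
The sign $(-1)^{(n-1)e(\alpha)/2}$ is an isotopy invariant and is multiplicative under
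disjoint union. On the terms of a relation it equals $(-1)^{d(T_k)}$ times a common
sign. By Lemma \ref{key}, it converts each relation at $v$ into the same relation at
$-v$.
\end{proof}

The invariant in the next lemma is Johnson's quadratic form \cite{J} on the ribbon
surface of $\alpha$, evaluated on the mod $2$ cycle $\alpha$.

\begin{lemma}\label{parity}
Let $n$ be even and let $s$ be a spin structure on $M$. There is an isotopy invariant
$w_s(\alpha)\in\Z/2$ of $n$-webs in $(M,\emptyset)$, additive under disjoint union, such
that $w_s(\alpha_k)-w(T_k)\in\Z/2$ is the same for all terms $\alpha_k$ of a relation.
\end{lemma}

\begin{proof}
The tangent and framing vectors of a framed knot, with either orientation, give a loop
in the frame bundle of $M$. Call the knot {\bf odd} if this loop lifts to a closed loop
in the double cover defined by $s$. Replace each vertex of $\alpha$ by $n/2$ disjoint
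arcs in its vertex disk, ignoring orientations. Let $w_s(\alpha)$ be the number of odd
components of the resulting framed link, modulo $2$.

Suppose first that $M=\mathbb R^3$. A knot diagram is odd exactly when its rotation
number is even, that is, by Whitney's formula, when it has an odd number of crossings.
Two distinct components cross an even number of times. So $w_s(\alpha)\equiv w(\alpha)$
for any diagram and any choice of arcs.

In general, let $H\subset M$ be a disjoint union of handlebodies containing $\alpha$.
Embed $H$ in $\mathbb R^3$, preserving orientation. A full twist in a 1-handle changes
the induced spin structure by the class in $H^1(H;\Z/2)$ dual to that handle, so we can
make the embedding preserve spin structures. Then $w_s(\alpha)$ is the writhe of the
image modulo $2$. It is therefore independent of the arcs, and isotopy invariance and
additivity follow from the definition. For the last claim, take for $H$ a regular
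neighborhood of the cube together with the common part of the $\alpha_k$, and apply (D2)
in $\mathbb R^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spin}]
Here $q=z^n$. If $n$ is even, then $z$ and $-z$ have the same $q$. By the left column in
the proof of Lemma \ref{key}, the relations have the form
$\sum_kf_k(q)z^{w(T_k)}T_k=0$. By Lemma \ref{parity}, the map
$\alpha\mapsto(-1)^{w_s(\alpha)}\alpha$ converts those at $z$ into those at $-z$.

If $n$ is odd, replacing $z$ by $-z$ multiplies \eqref{R1} by $-1$, leaves \eqref{R2}
and \eqref{R3} unchanged, and multiplies the right side of \eqref{R4} by $(-1)^N$. So we
multiply each web by $(-1)^N$ for each of its sinks.

Both signs are multiplicative under disjoint union, hence under stacking.
\end{proof}

\section{Applications: The kernel of the splitting map}

Let $c$ be an ideal arc in the interior of $\Sigma$, and let $\Cut_c(\Sigma)$ be the
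surface cut along $c$. The splitting map of \cite{LS} is the algebra homomorphism
\[
\Theta_c:S_n(\Sigma,v)\rightarrow S_n(\Cut_c(\Sigma),v),\qquad
\Theta_c(\alpha)=\sum_{s:\,\alpha\cap c\rightarrow\{1,\dots,n\}}\alpha_s.
\]
Here $\alpha$ is transverse to $c$, and $\alpha_s$ is the cut diagram with new states
given by $s$. The new heights are given by any fixed linear order on $\alpha\cap c$; we
use the order along $c$.

\begin{proof}[Proof of Theorem \ref{split}]
Suppose $\alpha$ meets $c$ in $k$ points, with intersection signs $x_1,\dots,x_k$, and
put $x=\sum_i x_i$. The new endpoints of $\alpha_s$ are negatively ordered on one copy
of $c$ and positively ordered on the other. To make the latter negatively ordered, we
reverse their positions while keeping their heights. This inserts a half twist in which
strands $i$ and $j$ cross once, with sign $x_ix_j$. Hence
\[
d(\alpha_s)-d(\alpha)=2\sum_{i<j}x_ix_j-(n-1)k=x^2-nk\equiv x(x-n)\pmod{2n}.
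\]
The last residue depends only on $x\bmod n$. That is the intersection number of $c$ with
the class of $\alpha$ in $H_1(\Sigma,\partial\Sigma;\Z/n)$, and this class is the same
for all terms of a relation. So $\chi(\alpha)=\epsilon^{x(x-n)}\alpha$ is a linear
automorphism of $S_n(\Sigma,v)$, and
\[
\varphi_\epsilon\circ\Theta_c=\Theta_c\circ\varphi_\epsilon\circ\chi.
\]
Theorem \ref{main}, with $m=n$, now gives the first assertion.

For $v=1$ and $R=\mathbb C$, the map $\Theta_c$ is injective \cite[Corollary 6.8]{W0}.
Skein modules and $\Theta_c$ commute with extension of scalars. So $\Theta_c$ is
injective at $v=1$ over $\mathbb Q$, and hence over every $\mathbb Q$-algebra. The first
assertion transfers this to the parameter $\epsilon$.
\end{proof}

We finish by showing that the hypothesis on $R$ cannot simply be dropped.

\begin{proposition}\label{example}
Let $A$ be the twice-punctured sphere, and let $c$ join the two punctures. For $n=4$,
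$R=\mathbb F_2$ and $v=1$, the map $\Theta_c$ is not injective.
\end{proposition}

\begin{proof}
Let $S=S_4(A,1)$ over $\Z$, so that the algebra over $\mathbb F_2$ is $S/2S$. The cut
surface is a bigon. By \cite{LS} its algebra is the coordinate ring of $SL_4$ over $\Z$,
and the stated arcs crossing it in one direction are the entries of the generic matrix
$\mathbf u$. By \eqref{R6} and \eqref{R7}, the matrix of oppositely directed arcs is, up
to sign, conjugate to the inverse transpose of $\mathbf u$.

By \eqref{R4}, links span $S$, and by \eqref{R1} crossing changes have no effect. So $S$
is generated by knots, and by \eqref{R2} a knot is determined up to sign by its winding
number $k$. Drawing it as a closed positive braid and using \eqref{R8}, or using
\eqref{R3} if $k=0$, we see that its image is $\pm\tr(\mathbf u^k)$. Thus $S$ has
generators $\gamma_k$, $k\in\Z$, with $\Theta_c(\gamma_k)=\tr(\mathbf u^k)$.

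The element $b=\gamma_1^2-\gamma_2$ has image $2\tr(\Lambda^2\mathbf u)$, which vanishes
modulo $2$. It remains to show $b\notin2S$. Evaluation at
$\mathbf u=\mathrm{diag}(y,y,y^{-1},y^{-1})$ sends $\gamma_k$ to $2(y^k+y^{-k})$, so it
sends $2S$ into $2\Z+4\Z[y^{\pm1}]$. But it sends $b$ to $2y^2+8+2y^{-2}$.
\end{proof}

\end{document}
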